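\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Uniform Random Walk on loop perturbed expanders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abert, Arras and Kim considered regular expanders with added loops whose weight is below the spectral gap. They proved that the Maximal Entropy Random Walks (MERW) of these graphs Benjamini-Schramm converge to the Uniform Random Walk (URW) of the limit graph.

We give a short proof of this theorem. It consists of one inequality for finite graphs, with a constant independent of the number of vertices, and a compactness argument. The inequality also holds on graphings, where it gives the existence of the URW for loop processes and leads to its characterization by maximal entropy.
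\end{abstract}

\section{Introduction}

Let $H$ be the adjacency matrix of a connected, weighted graph of bounded degree. When the graph is finite, $H$ has a positive eigenfunction $F$ for its largest eigenvalue $\rho$, and the \emph{Doob transform}
\begin{equation}\label{eq:doob}
u_{xy}=\frac{H_{xy}F(y)}{\rho F(x)}
\end{equation}
is known as the Maximal Entropy Random Walk (MERW) \cite{Parry,BDLW}. An infinite graph may have many positive eigenfunctions, and walks built from them are studied in \cite{DO,DGO}. Abert, Arras and Kim \cite{AAK} select one walk by counting.

Give a walk $w$ the weight $a(w)$, the product of the entries of $H$ along it. Then $W_k(x)=(H^k\one)(x)$ is the total weight of the walks of length $k$ from $x$. If one of these is chosen with probability proportional to its weight, its first step has law
\[
u^{(k)}_{xy}=\frac{H_{xy}W_{k-1}(y)}{W_k(x)}.
\]

\begin{definition}
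If $\lim_k u^{(k)}_{xy}$ exists for all $x,y$, the Markov chain with these transition probabilities is the \emph{Uniform Random Walk} (URW).
\end{definition}

The chosen walk begins with $x_0,\dots,x_m$ with probability $\prod_{i=1}^m u^{(k-i+1)}_{x_{i-1}x_i}$. So the URW is the weak limit of the chosen walks, from every starting vertex.

For a $d$-regular graph $G$, a set $\omega$ of vertices and $\sigma\ge0$, write $G+\sigma V_\omega$ for $G$ with a loop of weight $\sigma$ attached to each vertex of $\omega$. For finite $G$, let $\lambda_2(G)$ be the second largest adjacency eigenvalue. We take no absolute values here, so bipartite graphs are allowed in what follows. Our aim is a simple proof of the main convergence theorem of \cite{AAK}.

\begin{mtheorem}[{\cite[Theorem 2]{AAK}}]\label{thm:main}
Let $G_n$ be finite $d$-regular graphs and $\omega_n\subseteq V(G_n)$. Suppose that $G_n+V_{\omega_n}$ has Benjamini-Schramm limit $(G+V_\omega,o)$ and that
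\[
0\le\sigma<\liminf_{n\to\infty}\,(d-\lambda_2(G_n)).
\]
Then $G+\sigma V_\omega$ has a URW almost surely, and
\[
\mathrm{MERW}(G_n+\sigma V_{\omega_n})\longrightarrow\mathrm{URW}(G+\sigma V_\omega)
\]
in the Benjamini-Schramm sense.
\end{mtheorem}

The only earlier proof we know is the one in \cite{AAK}. It realizes the limit as a graphing and obtains a positive principal eigenfunction there from the spectral gap and ergodicity. It then shows that the principal eigenvalues $\rho_n$ converge. If their limit exceeds $d$, it proves that the eigenfunctions converge as well. If their limit is $d$, it uses a separate rigidity theorem based on mass transport.

We replace these steps by one estimate. On a finite graph with $\delta=d-\lambda_2-\sigma>0$, the MERW $(u_{xy})$ satisfies
\begin{equation}\label{eq:intro}
\sum_{k\ge1}\E\Big(\sum_y|u^{(k)}_{oy}-u_{oy}|\Big)^2\le\frac{2(d+\sigma)^2}{d\,\delta},
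\end{equation}
where $o$ is a uniform random vertex. Each term is a local statistic of the graph and its MERW, so \eqref{eq:intro} holds in every subsequential limit. There it says that the limiting walk is the URW, which gives existence and convergence together.

Two observations lie behind \eqref{eq:intro}, and both express that loops only add weight. First, $W_k\ge d^k$ at every vertex. We therefore measure the error of the power iteration against $d^k$ rather than $\rho^k$, and never need a lower bound on $F$. Second, adding loops decreases the resolvent to the left of the spectrum. This controls the eigenvalues near $-d$, where no gap is assumed, and it is the reason why no case distinction arises.

The same estimate gives the companion theorem on loop processes. The notions of graphing and entropy are recalled in Section~\ref{sec:prelim}.

\begin{mtheorem}\label{thm:loop}
Let $\lG=(X,\mu,A)$ be a $d$-regular graphing, let $\omega\subseteq X$ be Borel and let $0\le\sigma<d-\lambda_2(\lG)$. The norm $\rho\geq d$ of $A+\sigma V_\omega$ is a simple eigenvalue, and the rest of the spectrum lies in $[\min\Sigma(A),\lambda_2(\lG)+\sigma]$.

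Almost every leaf of $\lG+\sigma V_\omega$ has a URW. This walk $U$ has a finite stationary measure, and $h_U=h_{\mathrm{top}}=\log\rho$ a.e. No other random walk on $\lG+\sigma V_\omega$ with a finite stationary measure has entropy rate $h_{\mathrm{top}}$ a.e.
\end{mtheorem}

Take for $\lG$ the graphing of an invariant random subset of a unimodular transitive graph. Its global spectral radius $\rho_g=\|A|_{\one^\perp}\|$ satisfies $\lambda_2(\lG)\le\rho_g$ and $\min\Sigma(A)\ge-\rho_g$, so Theorem~\ref{thm:loop} contains \cite[Theorem 4]{AAK}. That paper passes through a result on general weighted graphings, its Theorem 3, which we neither use nor reprove. Its results on the localized phase and on a single loop are not treated here.

\medskip
\noindent\textbf{Remark.} The idea that the principal eigenvalue stays isolated under the perturbation, and that the URW is the corresponding Doob transform, is the membrane argument of \cite{AAK}. The relative entropy argument in Section~\ref{sec:entropy} also follows that paper. The min-max principle and the monotonicity of the operator inverse are classical \cite{Bhatia}, and we prove the special cases needed. Passing from the root to all vertices is a standard device, cf.\ \cite[Lemma 2.3]{AL}. Our contribution is the inequality \eqref{eq:intro} and the proof built on it.

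\medskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:estimate} proves \eqref{eq:intro}, and Section~\ref{sec:limit} deduces Theorem~\ref{thm:main}. Section~\ref{sec:entropy}, which Theorem~\ref{thm:main} does not need, proves Theorem~\ref{thm:loop}.

\section{Preliminaries}\label{sec:prelim}

Consider connected, rooted $d$-regular graphs equipped with a vertex set $\omega$ and a Markov kernel $P=(p_{xy})$ supported on the edges and the diagonal. A sequence of these converges if, for every $r$, the $r$-balls around the roots are eventually isomorphic to the $r$-ball of the limit, by maps that preserve the root and $\omega$ and under which the transition probabilities converge. The space of isomorphism classes is compact and metrizable. \emph{Benjamini-Schramm convergence} \cite{BS} is weak convergence of laws on this space, finite graphs being rooted uniformly.

A $d$-regular \emph{graphing} $\lG=(X,\mu,A)$ is a $d$-regular Borel graph on a standard probability space whose adjacency operator $A$ is self-adjoint on the real space $L^2(X,\mu)$; see \cite{Lovasz}. Its \emph{leaves} are its connected components. We have $A\one=d\one$ and $\|A\|=d$, and the leaves that meet a null set form a null set. Write $\Sigma(A)$ for the spectrum, $V_\omega$ for multiplication by $\one_\omega$, and
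\[
\lambda_2(\lG)=\sup\{\langle f,Af\rangle: f\perp\one,\ \|f\|=1\}.
\]
A finite regular graph with the uniform probability measure is a graphing, and the two meanings of $\lambda_2$ agree. Theorem~\ref{thm:main} uses only this finite case.

A \emph{random walk} on a weighted graphing is a Borel Markov kernel $P$ supported on its edges and loops. As in \cite{AAK}, stationary measures are required to be nonzero and absolutely continuous with respect to $\mu$. Writing $p(w)$ for the product of the transition probabilities along $w$, put
\[
\Ent_P^n(o)=\sum_w p(w)\log\frac{a(w)}{p(w)},
\]
where $w$ runs over the walks of length $n$ from $o$. The \emph{entropy rate} and the \emph{topological entropy} are
\[
h_P(o)=\lim_n\tfrac1n\Ent^n_P(o),\qquad h_{\mathrm{top}}(o)=\lim_n\tfrac1n\log W_n(o).
\]
Jensen's inequality gives $\Ent_P^n\le\log W_n$, so $h_P\le h_{\mathrm{top}}$ whenever both exist.

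\section{Walk counts under a loop perturbation}\label{sec:estimate}

Throughout this section $\lG$ is a $d$-regular graphing, for instance a finite graph, and
\[
H=A+\sigma V_\omega,\qquad \sigma\ge0,\qquad \delta=d-\lambda_2(\lG)-\sigma>0.
\]

\begin{lemma}\label{lem:remainder}
The top $\rho\ge d$ of $\Sigma(H)$ is a simple eigenvalue, and the rest of $\Sigma(H)$ lies in $[\min\Sigma(A),d-\delta]$. Let $F$ be the orthogonal projection of $\one$ to the $\rho$-eigenspace, and let $R_k=W_k-\rho^kF=H^k(\one-F)$. Then
\begin{equation}\label{eq:remainder}
\sum_{k\ge0}d^{-2k}\|R_k\|^2\le\frac{d}{2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
For $f\perp\one$ we have $\langle f,Hf\rangle\le(d-\delta)\|f\|^2$. Hence the spectral subspace of $H$ for $(d-\delta,\infty)$ meets $\one^\perp$ trivially, and has dimension at most one. Since $\rho\ge\langle\one,H\one\rangle\ge d$, its dimension is exactly one. The lower bound on $\Sigma(H)$ follows from $H\ge A$.

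For $t>d$, put $g=(t+H)^{-1}\one$ and $m=\langle\one,g\rangle$. The operator $t+A$ is positive and has the unit eigenvector $\one$ with eigenvalue $t+d$. Therefore
\[
m=\langle g,(t+H)g\rangle\ge\langle g,(t+A)g\rangle\ge(t+d)m^2,
\]
so $m\le1/(t+d)$. If $\nu$ is the spectral measure of $H$ at $\one$, then $m=\int(t+s)^{-1}\dd\nu(s)$. Letting $t\downarrow d$, monotone convergence gives $\int(d+s)^{-1}\dd\nu(s)\le1/(2d)$. Summing a geometric series,
\[
\sum_{k\ge0}\frac{\|R_k\|^2}{d^{2k}}
=\int_{[-d,\,d-\delta]}\frac{d^2\dd\nu(s)}{(d-s)(d+s)}
\le\frac{d^2}{\delta}\cdot\frac1{2d}.\qedhere
\]
\end{proof}

For any Markov kernel $P$ on the graph, define
\[
\Delta_k^P(x)=\sum_y|u^{(k)}_{xy}-p_{xy}|.
\]

\begin{proposition}\label{prop:key}
Almost everywhere, $F>0$ and $\rho^kF/W_k\to1$. The Doob transform $U=(u_{xy})$ given by \eqref{eq:doob} satisfies
\begin{equation}\label{eq:key}
\sum_{k\ge1}\|\Delta^U_k\|^2\le\frac{2(d+\sigma)^2}{d\,\delta}.
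\end{equation}
\end{proposition}

\begin{proof}
The entries of $H$ dominate those of $A$, so $W_k\ge d^k$ pointwise. By \eqref{eq:remainder}, $d^{-k}R_k\to0$ a.e. Thus $\rho^kF/W_k=1-R_k/W_k\to1$ a.e., which forces $F>0$.

Since $u_{xy}\,\rho^kF(x)=H_{xy}\,\rho^{k-1}F(y)$, the principal terms cancel in
\[
W_k(x)\,(u^{(k)}_{xy}-u_{xy})=H_{xy}W_{k-1}(y)-u_{xy}W_k(x)=H_{xy}R_{k-1}(y)-u_{xy}R_k(x).
\]
Take absolute values and sum over $y$. Using $W_k\ge d^k$ and $R_k=HR_{k-1}$, we get
\begin{equation}\label{eq:pointwise}
\Delta_k^U\le d^{-k}\big(H|R_{k-1}|+|R_k|\big)\le2d^{-k}H|R_{k-1}|.
\end{equation}
As $\|H\|\le d+\sigma$, the bound \eqref{eq:key} follows from \eqref{eq:remainder}.
\end{proof}

On a finite graph $U$ is the MERW, so \eqref{eq:key} is \eqref{eq:intro}.

\medskip
\noindent\textbf{Remark.} If the gap is two-sided, that is, $\|A|_{\one^\perp}\|\le\lambda<d-\sigma$, the resolvent step is unnecessary. Then $\|R_k\|\le(\lambda+\sigma)^k$, and \eqref{eq:pointwise} gives the explicit rate
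\[
\|\Delta_k^U\|\le2\Big(1+\frac\sigma d\Big)\Big(\frac{\lambda+\sigma}{d}\Big)^{k-1}.
\]

\section{Local limits of the MERW on expanders}\label{sec:limit}

It remains to carry \eqref{eq:key} to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After dropping finitely many terms, there is $\delta_0>0$ with $d-\lambda_2(G_n)-\sigma\ge\delta_0$ for all $n$. Put $C=2(d+\sigma)^2/(d\delta_0)$ and $P_n=\mathrm{MERW}(G_n+\sigma V_{\omega_n})$. Let $(G,\omega,P,o)$ be any subsequential Benjamini-Schramm limit of $(G_n,\omega_n,P_n)$. If we forget $P$, its law is that of the limit in the statement.

For $r,m\ge1$, the function
\[
\Phi_{r,m}=\sum_{x\in B_r(o)}\ \sum_{k=1}^m\Delta^P_k(x)^2
\]
is bounded and continuous, because $u^{(k)}_{xy}$ is determined by a ball of fixed radius around $x$. Each vertex of $G_n$ lies in at most $(d+1)^r$ balls of radius $r$, so \eqref{eq:key} gives $\E\,\Phi_{r,m}\le(d+1)^rC$ on $(G_n,\omega_n,P_n)$. The same bound then holds in the limit. Letting $m\to\infty$ for each $r$, we see that almost surely
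\[
\sum_{k\ge1}\Delta_k^P(x)^2<\infty\qquad\text{for every }x\in V(G).
\]
In particular $u^{(k)}_{xy}\to p_{xy}$ for all $x,y$. So the URW of $G+\sigma V_\omega$ exists almost surely and equals $P$. This determines the law of every subsequential limit, and by compactness the whole sequence converges.
\end{proof}

\section{Maximal entropy for loop processes}\label{sec:entropy}

We return to the graphing of Section~\ref{sec:estimate}. Discarding a null set of leaves, we may assume that $F>0$ and $HF=\rho F$ at every point.

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
The spectral statement is in Lemma~\ref{lem:remainder}. By Proposition~\ref{prop:key}, $W_k\sim\rho^kF$ at all vertices of almost every leaf. Hence the URW exists and equals $U$, and $h_{\mathrm{top}}=\log\rho$. The finite measure $F^2\mu$ is equivalent to $\mu$. It is $U$-stationary, since for bounded $f$,
\[
\int(Uf)F^2\dd\mu=\rho^{-1}\langle F,H(Ff)\rangle=\int fF^2\dd\mu.
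\]

Now let $P$ be any random walk with a stationary probability measure $\pi\ll\mu$, and let $(X_n)$ be its trajectory. For neighbors $x,y$ the eigenvalue equation gives $\rho^{-1}\le F(y)/F(x)\le\rho$. So the positive entries of $U$ are bounded away from zero, and the relative entropy
\[
D(x)=\sum_yp_{xy}\log\frac{p_{xy}}{u_{xy}}\ge0
\]
is bounded. It vanishes exactly when $P$ and $U$ agree at $x$. For a walk $w=(x_0,\dots,x_n)$ we have $u(w)=a(w)\rho^{-n}F(x_n)/F(x_0)$, and therefore
\begin{equation}\label{eq:entropy}
\frac1n\Ent_P^n(o)=\log\rho-\frac1n\sum_{i=0}^{n-1}(P^iD)(o)-\E_o\Big[\frac1n\log\frac{F(X_n)}{F(X_0)}\Big].
\end{equation}

The last term tends to zero for $\pi$-a.e.\ $o$. Indeed, when $X_0$ has law $\pi$, the quantity in brackets is an average of bounded stationary increments, so it converges almost surely by Birkhoff's theorem. It tends to zero in probability, because the law of $F(X_n)$ does not depend on $n$. Bounded convergence proves the claim.

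For $P=U$ we have $D=0$, so \eqref{eq:entropy} gives $h_U=\log\rho$ a.e. Conversely, suppose that $h_P=\log\rho$ a.e. The average in \eqref{eq:entropy} then tends to zero $\pi$-a.e. It is uniformly bounded and has integral $\int D\dd\pi$, so this integral vanishes. Thus $P=U$ a.e.\ on the set $S$ where the density of $\pi$ is positive.

By stationarity, $P$ does not leave $S$ from almost any point of $S$. Since $U$ charges every edge, almost every point of $S$ has all its neighbors in $S$. Consequently
\[
d\,\mu(S)=\langle\one_S,A\one_S\rangle\le d\,\mu(S)^2+\lambda_2(\lG)\,\mu(S)(1-\mu(S)).
\]
As $\lambda_2(\lG)<d$ and $\mu(S)>0$, we get $\mu(S)=1$. Hence $P=U$ a.e.
\end{proof}

\end{document}
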